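\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{remark}{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\q}{\mathbf q}
\newcommand{\oq}{\overline q}

\begin{document}

\title{Exponential Tail Bounds for Join-the-Shortest-Queue:\\ A Short Proof by Flow Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jhunjhunwala, Hurtado-Lange and Maguluri proved that, in a Join-the-Shortest-Queue (JSQ) system with $n$ servers and load $1-\epsilon$, the steady-state total queue length has the same tail decay rate as a pooled single-server queue, with an explicit prefactor, whenever $n\epsilon\log(1/\epsilon)$ is small. We give a short, self-contained proof of this theorem. It consists of two flow-balance equations, one for the total queue length and one for the difference between two queues, joined by the inequality of arithmetic and geometric means. It needs no Lyapunov function and no proof that a moment generating function exists. The resulting upper bound is also stronger: it holds on a wider range of loads, and its prefactor does not grow with the threshold. We correct the constant in the original lower bound, and we deduce the exponential limit in the super-slowdown regime directly from the tail bounds.
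\end{abstract}

\maketitle

\section{Introduction}

Service guarantees in data centers and similar systems are usually stated in terms of the probability that a backlog exceeds a threshold. Heavy-Traffic (HT) limits describe this probability as the load tends to one, and Large Deviation (LD) limits describe it as the threshold tends to infinity. A bound that is explicit in the load, the threshold and the number of servers covers both situations, as well as the Many-Server-HT regime in which the load and the number of servers grow together.

The main theorem of Jhunjhunwala, Hurtado-Lange and Maguluri \cite[Theorem~2]{JHM} is such a bound for the Join-the-Shortest-Queue (JSQ) system. Let $\oq$ be the steady-state total queue length with $n$ servers and load $1-\epsilon_n$, and define
\begin{align}\label{eq:params}
\theta_n:=\frac1{\epsilon_n}\log\frac1{1-\epsilon_n}, && \delta_n:=n\epsilon_n\log\frac1{\epsilon_n}.
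\end{align}
The theorem says that if $\epsilon_n$ is small enough that $\delta_n<1/384$, then
\begin{align}\label{eq:source}
\PP(\epsilon_n\oq>x)\le 2ex\,(1+\kappa_2\delta_n)\,e^{-\theta_nx}\qquad\text{for all }x>1-\epsilon_n,
\end{align}
where $\kappa_2=4e\cdot128^2\cdot96\approx1.7\times10^7$. It also gives a lower bound with the same exponent, and hence identifies $\theta_n$ as the LD rate. The purpose of this paper is to prove that theorem by an elementary argument.

\subsection{Main contribution}

We obtain both of the JSQ results of \cite{JHM}. Their separate results on the discrete-time single-server queue and the $M/M/n$ queue are not considered here.

\begin{itemize}
\item \textbf{Tail probability:} Under the hypothesis of Eq.~\eqref{eq:source}, Theorem~\ref{thm:tail} gives
\begin{align*}
(1-\epsilon_n)\,e^{-\theta_nx}\le\PP(\epsilon_n\oq>x)\le(1+14\delta_n)\,e^{-\theta_nx}\qquad\text{for all }x\ge0.
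\end{align*}
The upper bound implies Eq.~\eqref{eq:source}. With a different explicit prefactor, it holds whenever $n\epsilon_n\le1/2$. The lower bound is printed in \cite{JHM} with $1/(1-\epsilon_n)$ in place of $1-\epsilon_n$, and is false in that form (Remark~\ref{rem:lower}).

\item \textbf{Limiting distribution:} When $\epsilon_n=n^{-\alpha}$ with $\alpha>1$, the two bounds have the same limit $e^{-x}$. Therefore the exponential limit \cite[Theorem~1]{JHM} needs no separate transform calculation. We state it as Theorem~\ref{thm:limit}.
\end{itemize}

\subsection{Key aspects of our approach}

The longest part of the proof in \cite{JHM} is State Space Collapse (SSC), the statement that the queues stay close to one another. It is proved there by comparing each queue with the average of all queues. Every arrival and departure moves that average, and the drift of the corresponding Lyapunov function is controlled by a case analysis on the configuration of the queues.

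Our key step is to compare one queue with \emph{one other queue}. Suppose $q_2>q_1$. Then queue 2 receives no arrivals, so the gap $q_2-q_1$ can grow only through a departure from queue 1. It shrinks through a departure from queue 2, which is at least as likely, and also through an arrival to queue 1. In a given state, queue 1 may receive no arrivals at all. However, if queue 2 is far above queue 1, then it is far above the shortest queue, and by symmetry the shortest queue is as likely to carry the label 1 as any other label different from 2. On average, then, queue 1 receives at least a $1/n$ share of the arrivals. Flow balance turns this observation into a geometric tail for the gap, uniformly in $n$.

A second flow-balance equation expresses the tail of $\oq$ exactly in terms of the law of $\oq$ given that queue 1 is empty. On that event every other queue length \emph{is} a gap, so the two equations combine at once. Table~\ref{tab:compare} lists what each step replaces. The whole proof is contained in Section~\ref{sec:proof} and \ref{app:proofs}, and uses no result of \cite{JHM}.

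\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{6.4cm}|p{4.4cm}}
Step & Proof in \cite{JHM} & This paper\\ \hline
Steady-state equations & Lyapunov lemma for unbounded test functions & Flow balance across a cut\\
SSC & Two exponential drifts and a case analysis & One cut for $q_2-q_1$\\
Idle-server term & H\"older's inequality twice, with moments of order $\log(1/\epsilon_n)$ & AM--GM and one integral\\
Upper bound & Transform identity, Markov's inequality, optimization & One cut for $\oq$\\
Lower bound & Coupling with an $M/M/1$ queue & The same cut
\end{tabular}
\caption{The steps of the two proofs.}
\label{tab:compare}
\end{table}

\subsection{Related work}

The closest work is \cite{JHM}, which builds on the drift method \cite{ES} and the transform method \cite{HM20}; see \cite{VJHM} for a recent tutorial and \cite{WM} for tail bounds with abandonment. The exponential limit was known earlier for $\alpha>2$ \cite{HM22}. We keep the overall plan of \cite{ES,HM20,JHM}: isolate a term caused by idle servers, and bound it using SSC and the rarity of idleness. The Lyapunov function of \cite{JHM}, which we avoid, is the hyperbolic cosine potential used for balanced allocations in \cite{PTW}. For $\alpha\le1$ the limits are different; see \cite{GW} and the recent paper \cite{You}, which also works with tails weighted by idleness.

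Our identity for the total queue length (Lemma~\ref{lem:total}) is not new in substance. It is the transform identity of \cite[Lemma~4]{JHM}, read coefficient by coefficient. It belongs to the family of stochastic decomposition results that includes \cite{FC} and the multiserver work decomposition law of \cite{SGH}.

Balance equations are the classical tool for two queues. For $n=2$, our cut equation for the gap is contained in the functional equation of Kingman \cite{Kingman} (see also \cite{DFT}), and Halfin \cite{Halfin} obtained bounds on the total queue length that are tight in HT. Exact geometric asymptotics are known for two queues \cite{Kingman,FM}, and for the shortest of any fixed number of queues at any stable load \cite{KSM}. Those results concern the limit of large thresholds in a fixed system. We have not found in the literature the symmetry argument that extends the gap estimate to all $n$ (Proposition~\ref{prop:ssc}), or an earlier simplification of the proof in \cite{JHM}.

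\section{Join-the-shortest queue system}\label{sec:jsq}

\subsection{Model}\label{sec:model}

There are $n$ servers, each with its own unlimited queue and independent exponential service times of rate $\mu$. Jobs arrive in a Poisson stream of rate $\lambda_n=n\mu\rho_n$, where $\rho_n=1-\epsilon_n\in(0,1)$. Each job joins a queue chosen uniformly among the shortest ones. The vector of queue lengths, including jobs in service, is an irreducible continuous-time Markov chain, and it is well known to be positive recurrent. Let $\q=(q_1,\dots,q_n)$ have its stationary distribution, and let $\oq=\sum_iq_i$.

We use two standard properties of this distribution.
\begin{itemize}
\item \textit{Symmetry.} Relabeling the servers does not change the transition rates, and the stationary distribution is unique. Hence $q_1,\dots,q_n$ are exchangeable.
\item \textit{Flow balance.} For any set of states, the stationary rate of transitions into the set equals the stationary rate of transitions out of it \cite[Lemma~1.4]{Kelly}. Both rates are finite, since the total jump rate is at most $\lambda_n+n\mu$.
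\end{itemize}

\subsection{Results for JSQ system}

We first state the limit in the super-slowdown regime, and then the tail bounds from which it follows.

\begin{theorem}\label{thm:limit}
In the JSQ system of Section~\ref{sec:model}, let $\epsilon_n=n^{-\alpha}$ with $\alpha>1$, and let $\Upsilon$ be exponential with mean $1$. Then, as $n\to\infty$,
\begin{align*}
\EE\big[e^{\theta\epsilon_n\oq}\big]\to\frac1{1-\theta}\quad\text{for every }\theta<1, && n\epsilon_n\q\stackrel d\to\Upsilon\mathbf 1.
\end{align*}
The second limit holds in the sense that $\epsilon_n\oq\stackrel d\to\Upsilon$ and $\max_i|n\epsilon_nq_i-\epsilon_n\oq|\to0$ in probability.
\end{theorem}

\begin{theorem}\label{thm:tail}
In the JSQ system of Section~\ref{sec:model}, let $\theta_n$ and $\delta_n$ be as in Eq.~\eqref{eq:params}, and let
\begin{align*}
\tau_n:=\frac{(n-1)\log(1/\rho_n)}{\log(1+\rho_n)}.
\end{align*}
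\begin{enumerate}
\item[(a)] For all $n\ge1$, $\epsilon_n\in(0,1)$ and $x\ge0$,
\begin{align}\label{eq:lower}
\PP(\epsilon_n\oq>x)\ge(1-\epsilon_n)\,e^{-\theta_nx}.
\end{align}
\item[(b)] If $\tau_n<1$, then for all $x\ge0$,
\begin{align}\label{eq:upper}
\PP(\epsilon_n\oq>x)\le\frac{\epsilon_n^{-\tau_n}}{1-\tau_n}\,e^{-\theta_nx},
\end{align}
and consequently
\begin{align}\label{eq:ld}
\lim_{x\to\infty}-\frac1x\log\PP(\epsilon_n\oq>x)=\theta_n\in\Big(1,\frac1{1-\epsilon_n}\Big).
\end{align}
\item[(c)] If $\epsilon_n\le1/2$ and $\delta_n<1/384$, then $\tau_n<1$ and the prefactor in Eq.~\eqref{eq:upper} is at most $1+14\delta_n$. In particular, Eqs.~\eqref{eq:source} and \eqref{eq:ld} hold.
\end{enumerate}
\end{theorem}

The next two remarks compare this statement with the wording of \cite[Theorem~2]{JHM}.

\begin{remark}\label{rem:lower}
The lower bound printed in \cite{JHM} is $(1-\epsilon_n)^{-1}e^{-\theta_nx}$, which exceeds one when $x<\epsilon_n$. For $n=1$ it fails at every $x\ge0$, because then $\PP(\epsilon_n\oq>x)=\rho_n^{\lfloor x/\epsilon_n\rfloor+1}<e^{-\theta_nx}$. Eq.~\eqref{eq:lower} is what the coupling argument of \cite{JHM} yields once a sign in the exponent is corrected. It is an equality when $n=1$ and $x/\epsilon_n$ is an integer.
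\end{remark}

\begin{remark}
The condition $\epsilon_n\le1/2$ in part (c) is part of the assumption in \cite{JHM} that $\epsilon_n$ is small, and the proof there uses it. Some such condition is needed, since $\delta_n$ is also small when $\epsilon_n$ is close to one. Indeed, flow balance at the empty state gives $\PP(\oq\ge1)\ge n\rho_n/(1+n\rho_n)$. For $n=20$, $x=2\rho_n$ and $\rho_n\to0$, the left side of Eq.~\eqref{eq:source} is therefore at least $(20-o(1))\rho_n$, while the right side is $(4e+o(1))\rho_n$.
\end{remark}

\subsubsection{Discussion on terms in Theorem~\ref{thm:tail}}

The bound of \cite{JHM} is a product of three terms, and we use the same names for them.
\begin{itemize}
\item \textbf{SSC violation:} This term is now $\epsilon_n^{-\tau_n}/(1-\tau_n)$. The condition $\tau_n<1$ is equivalent to $\rho_n^{n-1}(1+\rho_n)>1$. It holds if $n\epsilon_n\le1/2$, because then $\rho_n^{n-1}(1+\rho_n)\ge(\frac12+\epsilon_n)(2-\epsilon_n)>1$. For example, $n=10$ and $\epsilon_n=0.01$ give $\delta_n\approx0.46$, far outside the range of Eq.~\eqref{eq:source}, and the prefactor in Eq.~\eqref{eq:upper} is less than $2.11$. We do not claim that the factor $\log(1/\epsilon_n)$ in $\delta_n$ is necessary.
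\item \textbf{Pre-limit tail:} The exponent $\theta_n$ is unchanged. Since $e^{-\theta_nx}=\rho_n^{x/\epsilon_n}$, it is the exponent of an $M/M/1$ queue with load $\rho_n$.
\item \textbf{Pre-exponent error:} The factor $2ex$ came from Markov's inequality. It disappears because we work with the tail itself.
\end{itemize}

\subsection{State Space Collapse for JSQ system}

The form of SSC that we need involves only two queues, and it holds at every load.

\begin{proposition}\label{prop:ssc}
In the JSQ system of Section~\ref{sec:model} with $n\ge2$, for all $i\ne j$ and all real $y\ge0$,
\begin{align*}
\PP(q_i-q_j\ge y)\le(1+\rho_n)^{-y}.
\end{align*}
\end{proposition}

The proof is in \ref{app:proofs}. Although we do not need this, the proposition also implies the SSC result \cite[Proposition~3]{JHM}. Indeed, for $0<\theta<\log(1+\rho_n)$, Jensen's inequality and symmetry give
\begin{align*}
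\EE\big[e^{\theta|q_i-\oq/n|}\big]\le\EE\big[e^{\theta|q_1-q_2|}\big]\le1+\frac{2\theta}{\log(1+\rho_n)-\theta}.
\end{align*}
For $\epsilon_n\le1/2$ and $\theta\le1/96$ this is less than $1.06$, whereas the constant in \cite{JHM} is $128$.

\subsection{Proof of Theorem~\ref{thm:limit} and Theorem~\ref{thm:tail}}\label{sec:proof}

From now on we omit the subscript $n$ from $\epsilon_n,\rho_n,\lambda_n,\tau_n$ and $\delta_n$. The second ingredient is an exact formula for the tail, also proved in \ref{app:proofs}.

\begin{lemma}\label{lem:total}
In the JSQ system of Section~\ref{sec:model}, $\PP(q_1=0)=\epsilon$, and for every integer $k\ge0$,
\begin{align}\label{eq:identity}
\rho^{-k}\,\PP(\oq\ge k)=\EE\big[\rho^{-\min(\oq,k)}\,\big|\,q_1=0\big].
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The right side of Eq.~\eqref{eq:identity} lies between $1$ and $C:=\EE[\rho^{-\oq}\mid q_1=0]$. Taking $k=\lfloor x/\epsilon\rfloor+1$ and using $\rho^{x/\epsilon}=e^{-\theta_nx}$, we get
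\begin{align*}
\rho\,e^{-\theta_nx}\le\rho^k\le\PP(\epsilon\oq>x)\le C\rho^k\le Ce^{-\theta_nx}.
\end{align*}
This proves (a).

For (b), we show that $C\le\epsilon^{-\tau}/(1-\tau)$. If $n=1$, then $C=1$ and $\tau=0$, so let $n\ge2$. On the event $\{q_1=0\}$, the inequality of arithmetic and geometric means and the definition of $\tau$ give
\begin{align*}
\rho^{-\oq}=\prod_{j=2}^n\rho^{-q_j}\le\frac1{n-1}\sum_{j=2}^n\rho^{-(n-1)q_j}=\frac1{n-1}\sum_{j=2}^n(1+\rho)^{\tau(q_j-q_1)}.
\end{align*}
By symmetry, $C\le\EE[W\mid q_1=0]$, where $W:=(1+\rho)^{\tau(q_2-q_1)}$. Proposition~\ref{prop:ssc} says that $\PP(W\ge u)\le u^{-1/\tau}$ for $u\ge1$, and the conditioning event has probability $\epsilon$. Therefore
\begin{align*}
C\le\int_0^\infty\PP(W\ge u\mid q_1=0)\,du\le\epsilon^{-\tau}+\int_{\epsilon^{-\tau}}^\infty\frac{u^{-1/\tau}}{\epsilon}\,du=\frac{\epsilon^{-\tau}}{1-\tau}.
\end{align*}
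This is Eq.~\eqref{eq:upper}. Together with (a) and $\epsilon<\log(1/\rho)<\epsilon/\rho$, it gives Eq.~\eqref{eq:ld}.

For (c), the assumption $\epsilon\le1/2$ gives $\log(1/\rho)\le2\epsilon$ and $\log(1+\rho)>2/5$, so $\tau\le5n\epsilon$. Hence $\tau\log(1/\epsilon)\le5\delta$ and $\tau\le5\delta/\log2\le8\delta<1$. As $\delta<1/384$,
\begin{align*}
\frac{\epsilon^{-\tau}}{1-\tau}\le\frac{e^{5\delta}}{1-8\delta}\le\frac1{1-13\delta}\le1+14\delta.
\end{align*}
Eq.~\eqref{eq:source} follows because $\kappa_2>14$, and $2ex>1$ for $x>1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Here $\delta=\alpha n^{1-\alpha}\log n\to0$ and $1<\theta_n\to1$. By Theorem~\ref{thm:tail}, $\PP(\epsilon\oq>x)\to e^{-x}$, and $\PP(\epsilon\oq>x)\le2e^{-x}$ for all $x\ge0$ once $n$ is large. Thus $\epsilon\oq\stackrel d\to\Upsilon$, and for $\theta<1$ dominated convergence gives
\begin{align*}
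\EE\big[e^{\theta\epsilon\oq}\big]=1+\theta\int_0^\infty e^{\theta x}\,\PP(\epsilon\oq>x)\,dx\longrightarrow\frac1{1-\theta}.
\end{align*}
Finally, $|q_i-\oq/n|\le\max_{j,l}(q_j-q_l)$. For any $\eta>0$, Proposition~\ref{prop:ssc} and a union bound give
\[
\PP\Big(\max_i|n\epsilon q_i-\epsilon\oq|\ge\eta\Big)\le n^2(1+\rho)^{-\eta n^{\alpha-1}}\longrightarrow0.\qedhere
\]
\end{proof}

\appendix

\section{Proof of results in Section~\ref{sec:jsq}}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:ssc}]
By symmetry it suffices to consider $D:=q_2-q_1$. Given $\q$, let $J$ be the queue that an arrival would join, that is, a uniformly chosen shortest queue. The law of $(\q,J)$ is invariant under relabeling the servers.

Fix an integer $k\ge1$ and consider the set $\{D>k\}$. The chain can enter it only from $D=k$, and only by a departure from queue 1, since queue 2 is then not a shortest queue. The chain leaves it from $D=k+1$, either by a departure from queue 2, which is then nonempty, or by an arrival to queue 1. Flow balance, divided by $\mu$, reads
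\begin{align*}
\PP(D=k+1)+n\rho\,\PP(D=k+1,\,J=1)=\PP(D=k,\,q_1>0)\le\PP(D=k).
\end{align*}
Summing over $k\ge m$, for an integer $m\ge1$, we obtain
\begin{align}\label{eq:gap}
\PP(D>m)+n\rho\,\PP(D>m,\,J=1)\le\PP(D\ge m).
\end{align}
Next, $q_J\le q_1$ and symmetry give
\begin{align}\label{eq:share}
\PP(D>m)\le\PP(q_2-q_J>m)=\sum_{j\ne2}\PP(q_2-q_j>m,\,J=j)=(n-1)\,\PP(D>m,\,J=1).
\end{align}
Eqs.~\eqref{eq:gap} and \eqref{eq:share} show that $(1+\rho)\,\PP(D\ge m+1)\le\PP(D\ge m)$ for all $m\ge1$. Also $\PP(D\ge1)\le1/2\le1/(1+\rho)$, because $D$ and $-D$ have the same law. Hence $\PP(D\ge m)\le(1+\rho)^{-m}$ for every integer $m\ge0$. For real $y\ge0$, take $m=\lceil y\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
For an integer $j\ge1$, flow balance for the set $\{\oq\ge j\}$ and symmetry give
\begin{align*}
\lambda\,\PP(\oq=j-1)=\mu\sum_{i=1}^n\PP(\oq=j,\,q_i>0)=n\mu\,\PP(\oq=j,\,q_1>0).
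\end{align*}
Summing over $j\ge k$, for an integer $k\ge1$, we obtain
\begin{align*}
\rho\,\PP(\oq\ge k-1)=\PP(\oq\ge k,\,q_1>0)=\PP(\oq\ge k)-\PP(\oq\ge k,\,q_1=0).
\end{align*}
The case $k=1$ gives $\PP(q_1>0)=\rho$, so $\PP(q_1=0)=1-\rho=\epsilon$. Multiplying by $\rho^{-k}$ and rearranging,
\begin{align*}
\rho^{-k}\,\PP(\oq\ge k)-\rho^{-(k-1)}\,\PP(\oq\ge k-1)=\big(\rho^{-k}-\rho^{-(k-1)}\big)\,\PP(\oq\ge k\mid q_1=0).
\end{align*}
This says that the two sides of Eq.~\eqref{eq:identity} have the same increment from $k-1$ to $k$. Both equal $1$ at $k=0$, so they agree for all $k$.
\end{proof}

\end{document}
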